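\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\DeltaD}{\Delta^{\rm d}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[A short proof of potential confinement]{A short proof of potential
confinement in the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Gr\"uninger and K\"onig proved that, for almost bounded
i.i.d.\ potentials, the expected total mass of the parabolic Anderson model is
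carried by potentials that are close, after rescaling, to a translate of an
explicit parabola. We give a short proof of this theorem, including the
exponential decay of the remaining contribution.

The probabilistic part rests on Markov's inequality and the probability integral
transform, applied site by site in a box of slowly varying size. The analytic
part is one compactness argument for a ground state, which ends in the equality
case of the logarithmic Sobolev inequality. The proof needs no large-deviation
principle, no truncation estimate and no stability theorem.
\end{quote}

\section{Introduction and results}

\subsection{The parabolic Anderson model}
Let $\xi=(\xi(z))_{z\in\Z^d}$ be i.i.d.\ with values in $[-\infty,\infty)$, and
write $\langle\,\cdot\,\rangle$ and $\Prob$ for expectation and probability with
respect to $\xi$. The \emph{parabolic Anderson model} is the equation
\[
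\partial_t v(t,z)=\DeltaD v(t,z)+\xi(z)v(t,z),\qquad v(0,\cdot)=\one_0,
\]
where $\DeltaD F(z)=\sum_{y\sim z}[F(y)-F(z)]$. By the Feynman--Kac formula
\cite{GM90}, the total mass of its solution is
\begin{equation}\label{FK}
U(t)=\sum_{z\in\Z^d}v(t,z)=\E_0\Big[\exp\int_0^t\xi(X_r)\dd r\Big],
\end{equation}
where $X$ is the random walk with generator $\DeltaD$. For large $t$, the mean
$\langle U(t)\rangle$ is dominated by rare realisations of $\xi$. The
\emph{potential confinement property} of Gr\"uninger and K\"onig \cite{GK09}
says what these realisations look like. The aim of this note is a simple proof
of that property.

\subsection{Almost bounded potentials}
Suppose that $H(r)=\log\langle\e^{r\xi(0)}\rangle$ is finite for all $r>0$, and
put $H(0)=0$. As in \cite{HKM06,GK09}, we work under the following condition.

\medskip\noindent
{\bf Assumption (HK).} {\it For some $\rho\in(0,\infty)$ and some continuous
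$\kappa\colon(0,\infty)\to(0,\infty)$ with $\kappa(r)/r\to0$ as $r\to\infty$,
\begin{equation}\label{HK}
\lim_{r\to\infty}\frac{H(ry)-yH(r)}{\kappa(r)}=h(y):=\rho\,y\log y
\qquad\text{for every }y\ge0.
\end{equation}}

By convexity, the convergence is uniform for $y$ in bounded sets
\cite[Prop.~1.1]{HKM06}. The length scale $\alpha=\alpha_t$ is defined for large
$t$ by $\kappa(t/\alpha^d)=t/\alpha^{d+2}$. It is slowly varying and tends to
infinity \cite[Prop.~1.2]{HKM06}; in particular $\alpha=t^{o(1)}$. We abbreviate
\[
s=t/\alpha^d,\qquad N=t/\alpha^2,\qquad\text{so that}\qquad
\kappa(s)=s/\alpha^2=N/\alpha^d.
\]
The shifted potential and its rescaled version are
\[
\xi_t(z)=\xi(z)-H(s)/s\quad(z\in\Z^d),\qquad
\overline\xi_t(x)=\alpha^2\xi_t(\lfloor\alpha x\rfloor)\quad(x\in\R^d).
\]
Replacing $\xi$ by $\xi_t$ in \eqref{FK} gives
$\overline U(t)=\e^{-\alpha^dH(s)}U(t)$.

\subsection{Asymptotics for the expected total mass}
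Van der Hofstad, K\"onig and M\"orters \cite[Thm.~1.4]{HKM06} showed that
$N^{-1}\log\langle\overline U(t)\rangle\to-\chi$, where
\[
\chi=\rho d\big(1-\tfrac12\log\tfrac\rho\pi\big).
\]
We only need the lower bound, and we prove it below. The constant $\chi$ is the
sharp one in the logarithmic Sobolev inequality, which we quote from
\cite[Thm.~8.14]{LL01}. The equality case is due to Carlen \cite{C91}.

\begin{lemma}[Logarithmic Sobolev inequality]\label{LSI}
If $g\in H^1(\R^d)$, $g\ge0$ and $\|g\|_2=1$, then
\[
\|\nabla g\|_2^2-\int h(g^2)\ge\chi,
\]
with equality exactly for the translates of
$\widehat g(x)=(\rho/\pi)^{d/4}\e^{-\rho|x|^2/2}$.
\end{lemma}

The limiting shape of the potential is the parabola
\begin{equation}\label{parabola}
\widehat\psi(x)=h'\big(\widehat g(x)^2\big)
=\rho+\rho\tfrac d2\log\tfrac\rho\pi-\rho^2|x|^2.
\end{equation}

\subsection{Heuristic explanation}
This paragraph is motivation only. If $\overline\xi_t$ resembles a function
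$\psi$, then $\overline U(t)$ is about $\e^{N\lambda(\psi)}$, where
$\lambda(\psi)=\sup_{\|g\|_2=1}[\int\psi g^2-\|\nabla g\|_2^2]$. The probability
of this is about $\exp\{-N\int h^*(\psi)\}$, where $h^*(u)=\rho\e^{u/\rho-1}$ is
the Legendre transform of $h$. Young's inequality
$\psi g^2\le h^*(\psi)+h(g^2)$ and Lemma~\ref{LSI} give
$\lambda(\psi)-\int h^*(\psi)\le-\chi$. Equality requires that $g$ be Gaussian
and that $\psi=h'(g^2)$. This singles out the translates of $\widehat\psi$.

\subsection{The result: potential confinement}
Let $Q_R=[-R,R]^d$. Convergence in $L^1$ on compact sets is metrised by
\[
\dist(f_1,f_2)=\sum_{r=1}^\infty2^{-r}
\frac{\|f_1-f_2\|_{L^1(Q_r)}}{1+\|f_1-f_2\|_{L^1(Q_r)}}.
\]
Denote by $\Gamma_{t,\eps,M}$ the set of measurable
$\psi\colon\R^d\to[-\infty,\infty)$ such that
\[
\dist\big(\e^{(\psi(x+\cdot)\wedge M)/\rho},\,\e^{\widehat\psi/\rho}\big)>\eps
\qquad\text{for all }x\in Q_{t\log t}.
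\]

\begin{theorem}[Potential confinement]\label{main}
Under Assumption (HK), for every $\eps>0$ and every $M\ge\widehat\psi(0)$,
\[
\limsup_{t\to\infty}\frac{\alpha_t^2}{t}\log
\frac{\big\langle U(t)\one_{\Gamma_{t,\eps,M}}(\overline\xi_t)\big\rangle}
{\langle U(t)\rangle}<0.
\]
In particular, the quotient tends to zero.
\end{theorem}

The exceptional set $\widehat\Gamma_{t,\eps}$ of \cite{GK09} is contained in
$\Gamma_{t,\eps,M}$ for every $M>0$. Theorem~\ref{main} therefore contains the
main result \cite[Thm.~1.5]{GK09} and its exponential form
\cite[Prop.~2.1]{GK09}.

\subsection{Comments on the proof}
The proof in \cite{GK09} works in boxes of radius of order $R\alpha$ and
truncates the potential. It controls the truncation by large deviations of
self-intersection local times, and then estimates high moments of
$\int\e^{(\overline\xi_t\wedge M)/\rho}$ combinatorially. Its analytic part
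proves stability of the logarithmic Sobolev inequality and carries this over to
finite boxes and to the lattice. Three observations allow us to shorten this.

First, we charge a potential value $u$ not the limiting cost $h^*(u)$, but a cost
$c_t(u)$ read off from the exact tail of $\overline\xi_t(0)$. Young's inequality
then becomes Markov's inequality, and the exponential moment of the cost is at
most $t$ per site. No truncation is needed.

Second, since $\alpha=t^{o(1)}$, we can afford this factor $t$ at every site of a
box of side $\alpha^3$. Such a box is so large that restricting to it costs
nothing on the scale $N$. No second limit $R\to\infty$ is needed.

Third, we never prove that ground states are tight. It is enough that they keep
some mass in one unit cube. A wide cut-off around that cube then gives an equally
good test function, and this one converges strongly.

Besides \eqref{FK} and the facts quoted after \eqref{HK}, we use only
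Lemma~\ref{LSI} and the Sobolev and Rellich theorems on a cube.

\subsection{Remarks on the literature}
We know of no proof of Theorem~\ref{main} other than that of \cite{GK09}, and we
keep two of its ideas. One is to add and subtract a cost functional in the
exponent. The other is to split the deficit of a potential into a logarithmic
Sobolev deficit and a second nonnegative term. Frank \cite{Fr24} uses such a
splitting, together with a quantitative logarithmic Sobolev inequality, to prove
sharp stability of the continuum inequality between $\lambda(\psi)$ and
$\int\e^{\psi/\rho}$; see \cite{CFL14} for $L^p$ potentials. We do not use these
results.

The individual tools are known. Turning the potential into exponential variables
by means of its tail is customary for the Anderson model \cite{GM98,A16}, and
eigenvalues are weighed against sums of exponentials of the potential in
\cite{GM98,GKM07,BK16}. The lower bound by Jensen's inequality is classical;
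compare \cite{GM98}. Comparing the eigenvalue of a large box with those of small
boxes goes back to \cite{GK00,BK01}, and \eqref{IMS} below is the lattice form
of the ground state (or IMS) localisation formula. Lemma~\ref{sob}(i) is a
version of the vanishing lemma of Lions \cite{L84}, and Lemma~\ref{growth} is a
Potter-type bound \cite[Thm.~3.8.6]{BGT87}.

Potential confinement is also known in the almost sure setting for
double-exponential tails \cite{GKM07}, and in the annealed setting for
heavy-tailed Poissonian potentials \cite{Fu13}.

\section{Proof of Theorem~\ref{main}}

Fix $\eps>0$ and $M\ge\widehat\psi(0)$, and write $\Gamma_t=\Gamma_{t,\eps,M}$.
Throughout, $t$ is large, all $o(\cdot)$ terms are deterministic, and
$(-\infty)\cdot0=0$. The theorem follows by comparing the two estimates below.

\begin{prop}\label{two}\
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{t\to\infty}N^{-1}\log
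\langle\overline U(t)\rangle\ge-\chi$.
\item[(ii)] $\displaystyle\limsup_{t\to\infty}N^{-1}\log
\big\langle\overline U(t)\one_{\Gamma_t}(\overline\xi_t)\big\rangle<-\chi$.
\end{itemize}
\end{prop}

After some preparation in Section~\ref{sec-prep}, we prove (i) in
Section~\ref{sec-lower} and (ii) in Sections~\ref{sec-box} and~\ref{sec-main}.
One deterministic statement, Proposition~\ref{det}, is deferred to
Section~\ref{sec-var}.

\subsection{Preparations}\label{sec-prep}
Put $\theta=1-1/t$ and, for $y\ge0$,
\[
H_t(y)=\frac{H(sy)-yH(s)}{\kappa(s)}
=\frac1{\kappa(s)}\log\big\langle\e^{\kappa(s)y\overline\xi_t(0)}\big\rangle,
\qquad h_t(y)=\theta H_t(y/\theta).
\]
Both functions vanish at $0$ and converge to $h$ uniformly on bounded sets. We
fix $\delta=1/(4d)$ and $K=|\chi|+2$.

\begin{lemma}\label{growth}
There is $A<\infty$ such that, for all large $t$ and all $y\ge0$, both $H_t(y)$
and $h_t(y)$ are at most $Ay^{1+\delta}-Ky$.
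\end{lemma}

\begin{proof}
The function $a(r)=H(r)/r$ is nondecreasing. Let $b(r)=a(2r)-a(r)$. By
\eqref{HK} with $y=2$ and $y=4$, both $b(r)$ and $\frac12(b(r)+b(2r))$ are
asymptotic to $\rho\log2\cdot\kappa(r)/r$. Hence $b(2r)\le2^\delta b(r)$ for
large $r$, and for $y\ge1$,
\[
H_t(y)=\frac{sy}{\kappa(s)}\big(a(sy)-a(s)\big)
\le\frac{sy}{\kappa(s)}\sum_{0\le j\le\log_2y}b(2^js)\le A_0y^{1+\delta},
\]
with $A_0$ independent of $t$ and $y$. For $y\le1$ we have $H_t(y)\le0$. Choose
$y_0>0$ with $\rho\log y_0<-K$. As $H_t(y)/y$ is nondecreasing,
$H_t(y)\le-Ky$ on $[0,y_0]$ for large $t$. For $y>y_0$ we have
$Ky\le Ky_0^{-\delta}y^{1+\delta}$. So $A=A_0+Ky_0^{-\delta}$ works for $H_t$,
and twice this value works for $h_t$ as well.
\end{proof}

A \emph{cell} is a set $\alpha^{-1}(z+[0,1)^d)$ with $z\in\Z^d$. A \emph{step
function} is a function on $\R^d$ that is constant on each cell. A \emph{test
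function} is a step function $f\ge0$ with bounded support and $\|f\|_2=1$. With
$e_1,\dots,e_d$ the unit vectors, put
\[
\Ecal_t(f)=\alpha^2\sum_{i=1}^d\|f(\cdot+e_i/\alpha)-f\|_2^2,\qquad
q_\psi(f)=\int\psi f^2-\Ecal_t(f),
\]
for step functions $\psi$ with values in $[-\infty,\infty)$. Test functions
correspond to finitely supported unit vectors $F\ge0$ of $\ell^2(\Z^d)$ through
$f(x)=\alpha^{d/2}F(\lfloor\alpha x\rfloor)$, and then
\begin{equation}\label{scaling}
t\,\big(F,(\DeltaD+\xi_t)F\big)_{\ell^2}=Nq_{\overline\xi_t}(f).
\end{equation}

For a finite union of cells $D$, let $\lambda_D(\psi)$ be the maximum of
$q_\psi(f)$ over the test functions that vanish outside $D$. If it is finite, we
call a maximiser $w$ a \emph{ground state}. It vanishes where $\psi=-\infty$ and
solves the eigenvalue equation on the other cells of $D$. Multiply that equation
by $\varphi^2w$, where $\varphi$ is a bounded step function, and use on each
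pair of neighbouring cells the identity
\[
(\varphi w-\varphi'w')^2-(w-w')(\varphi^2w-\varphi'^2w')=ww'(\varphi-\varphi')^2.
\]
This gives
\begin{equation}\label{IMS}
q_\psi(\varphi w)=\lambda_D(\psi)\|\varphi w\|_2^2
-\alpha^2\sum_{i=1}^d\int w(x)w(x+\tfrac{e_i}\alpha)
\big(\varphi(x+\tfrac{e_i}\alpha)-\varphi(x)\big)^2\dd x.
\end{equation}
Note also that $\int w(x)w(x+e_i/\alpha)\dd x\le1$.

Finally, for finite $S\subset\Z^d$, let
\[
p_S(y,z)=\E_y\Big[\e^{\int_0^t\xi_t(X_r)\dd r}\,
\one\{X_{[0,t]}\subset S,\ X_t=z\}\Big].
\]
This is the symmetric matrix $\exp\{t(\DeltaD+\xi_t)\}$ with zero boundary
condition outside $S\cap\{\xi>-\infty\}$.

\subsection{The lower bound}\label{sec-lower}
\begin{proof}[Proof of Proposition~\ref{two}(i)]
Let $f$ be a test function, $F$ the corresponding vector and $S$ the support of
$F$. We use \eqref{scaling} with Jensen's inequality for the spectral measure of
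$F$, and then $2F(y)F(z)\le F(y)^2+F(z)^2$ with the symmetry of $p_S$:
\[
\e^{Nq_{\overline\xi_t}(f)}\le\sum_{y,z}F(y)F(z)p_S(y,z)
\le\sum_yF(y)^2\sum_zp_S(y,z).
\]
(If $\xi=-\infty$ somewhere in $S$, the left side is zero.) By stationarity, the
mean of the right side is at most $\langle\overline U(t)\rangle$. The mean of the
left side factorises over the sites, and we obtain
\[
N^{-1}\log\langle\overline U(t)\rangle\ge\int H_t(f^2)-\Ecal_t(f).
\]
Let $g\ge0$ be smooth and compactly supported with $\|g\|_2=1$, and take for $f$
the normalised multiple of $g(\lfloor\alpha\,\cdot\rfloor/\alpha)$. Then the
right side tends to $\int h(g^2)-\|\nabla g\|_2^2$. This comes arbitrarily close
to $-\chi$ when $g$ is a normalised smooth cut-off of $\widehat g$.
\end{proof}

\subsection{Reduction to a box of side $\alpha^3$}\label{sec-box}
Let $S=Q_{t\log t}\cap\Z^d$, and let $B$ be the union of the corresponding cells.
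Put $L=\lceil\alpha^3\rceil$. Let $\Dcal_t$ be the family of all cubes that
consist of $L^d$ cells and meet $B$. These cubes lie in $Q_{\frac12t\log t}$,
and their number is $\e^{o(N)}$.

\begin{lemma}\label{box}
There are random variables $W_t\ge0$ with
$N^{-1}\log\langle W_t\rangle\to-\infty$ such that
\[
\overline U(t)\le W_t+\e^{o(N)}\max_{D\in\Dcal_t}\e^{N\lambda_D(\overline\xi_t)}.
\]
\end{lemma}

\begin{proof}
Let $W_t$ be the contribution to $\overline U(t)$ of the paths that leave $S$ by
time $t$. For a fixed path, Jensen's inequality in the time variable and
Lemma~\ref{growth} give
\[
\big\langle\e^{\int_0^t\xi_t(X_r)\dd r}\big\rangle
\le\big\langle\e^{t\xi_t(0)}\big\rangle
=\e^{\kappa(s)H_t(\alpha^d)}\le\e^{AN\alpha^{d\delta}}\le\e^{At}.
\]
Leaving $S$ takes more than $t\log t$ jumps, and the number of jumps is Poisson
with mean $2dt$. Hence $\langle W_t\rangle\le\exp\{At+2d(\e-1)t-t\log t\}$.

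By \eqref{scaling}, the other paths contribute
$\sum_zp_S(0,z)\le|S|^{1/2}\e^{N\lambda_B(\overline\xi_t)}$, and
$|S|=\e^{o(N)}$. If $\lambda_B(\overline\xi_t)=-\infty$, we are done. Otherwise
let $w$ be a ground state in $B$, and sum \eqref{IMS} over $\varphi=\one_D$,
where $D$ runs through all cubes of $L^d$ cells. Each cell lies in $L^d$ of
these cubes, and each pair of neighbouring cells is separated by $2L^{d-1}$ of
them. Since $\one_Dw=0$ for $D\notin\Dcal_t$, we get
\[
L^d\max_{D\in\Dcal_t}\lambda_D(\overline\xi_t)
\ge\sum_Dq_{\overline\xi_t}(\one_Dw)
\ge L^d\lambda_B(\overline\xi_t)-2d\alpha^2L^{d-1}.
\]
Thus $\lambda_B(\overline\xi_t)\le
\max_{D\in\Dcal_t}\lambda_D(\overline\xi_t)+2d/\alpha$.
\end{proof}

\subsection{Main part of the proof of Proposition~\ref{two}(ii)}\label{sec-main}
Define the \emph{cost} of a value $u\in[-\infty,\infty)$ by
\[
c_t(u)=-\frac\theta{\kappa(s)}\log T(u)\in[0,\infty],\qquad\text{where}\quad
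T(u)=\Prob\big(\overline\xi_t(0)\ge u\big).
\]

\begin{lemma}\label{cost}\
\begin{itemize}
\item[(i)] $G_t(u,y):=c_t(u)+h_t(y)-uy\ge0$ for all $u$ and all $y\ge0$.
\item[(ii)] If $D$ consists of $n$ cells, then
$\big\langle\exp\{N\int_Dc_t(\overline\xi_t)\}\big\rangle\le t^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $u=-\infty$ or $y=0$ this is trivial. Otherwise it is Markov's
inequality, $T(u)\le\exp\{\kappa(s)[H_t(y/\theta)-uy/\theta]\}$.

(ii) The set $\{u\colon T(u)\le r\}$ is an increasing union of half-lines
$[u,\infty)$, each of probability at most $r$. So
$\Prob(T(\overline\xi_t(0))\le r)\le r$ for $r\in[0,1]$. As
$N/\alpha^d=\kappa(s)$, the expectation is a product of $n$ factors, each equal
to
\[
\big\langle T(\overline\xi_t(0))^{-\theta}\big\rangle
\le\int_0^1r^{-\theta}\dd r=t.\qedhere
\]
\end{proof}

The following deterministic statement is proved in Section~\ref{sec-var}.

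\begin{prop}[Nearly optimal potentials]\label{det}
Let $t\to\infty$ along a sequence. Let $\psi_t$ be step functions with values in
$[-\infty,\infty)$, and let $D_t$ be finite unions of cells, such that
\begin{equation}\label{nearopt}
\lambda_{D_t}(\psi_t)-\int_{D_t}c_t(\psi_t)\ge-\chi-o(1).
\end{equation}
Then, along a subsequence, there are points $x_t$ at bounded distance from $D_t$
such that $\psi_t(x_t+\cdot)\to\widehat\psi$ almost everywhere.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{two}(ii)]
We claim that there is $\eta>0$ such that, for all large $t$,
\begin{equation}\label{gap}
\lambda_D(\psi)\le\int_Dc_t(\psi)-\chi-\eta
\qquad\text{for all $D\in\Dcal_t$ and all step functions $\psi\in\Gamma_t$.}
\end{equation}
If not, \eqref{nearopt} holds along some sequence with $\psi_t\in\Gamma_t$ and
$D_t\in\Dcal_t$. The points $x_t$ from Proposition~\ref{det} eventually lie in
$Q_{t\log t}$. Since $M\ge\max\widehat\psi$, bounded convergence gives
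\[
\dist\big(\e^{(\psi_t(x_t+\cdot)\wedge M)/\rho},\,\e^{\widehat\psi/\rho}\big)\to0
\]
along the subsequence. This contradicts $\psi_t\in\Gamma_t$, and \eqref{gap}
follows.

Combining Lemma~\ref{box}, \eqref{gap} and Lemma~\ref{cost}(ii), we find
\[
\big\langle\overline U(t)\one_{\Gamma_t}(\overline\xi_t)\big\rangle
\le\langle W_t\rangle+\e^{o(N)}\,|\Dcal_t|\;t^{L^d}\,\e^{-N(\chi+\eta)}.
\]
Finally, $L^d\log t=t^{o(1)}=o(N)$. So the exponential rate of the right side is
at most $-\chi-\eta$.
\end{proof}

\section{The variational problem}\label{sec-var}

It remains to prove Proposition~\ref{det}. We first transfer the Sobolev and
Rellich theorems to step functions. For a test function $f$, put
\[
m(f)=\sup_{x\in\R^d}\int_{x+[0,1]^d}f^2\le1.
\]

\begin{lemma}\label{sob}\
\begin{itemize}
\item[(i)] There is $C=C(d)$ such that
$\int f^{2+4\delta}\le C\,m(f)^{2\delta}\,(1+\Ecal_t(f))$ for every test
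function $f$.
\item[(ii)] Let $f_t$ be test functions with $\Ecal_t(f_t)$ bounded, where
$t\to\infty$ along a sequence. Then a subsequence converges in $L^2_{\rm loc}$.
If $f_t\to g$ in $L^2_{\rm loc}$, then $g\in H^1(\R^d)$ and
$\|\nabla g\|_2^2\le\liminf\Ecal_t(f_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde f(x)$ be the average of $f$ over $x+Q_{1/(2\alpha)}$. Then
$\|\tilde f\|_2\le1$ and
\[
f\le2^d\tilde f,\qquad\|\nabla\tilde f\|_2^2\le\Ecal_t(f),\qquad
\|\tilde f-f\|_2^2\le d\,\alpha^{-2}\Ecal_t(f).
\]
The first bound holds because the cell of $x$ fills at least a fraction $2^{-d}$
of the averaging cube. The second holds because $\partial_i\tilde f$ is an
average of translates of $\alpha(f(\cdot+e_i/\alpha)-f)$. The third holds
because a step function satisfies
$\|f(\cdot+re_i)-f\|_2\le\|f(\cdot+e_i/\alpha)-f\|_2$ for $|r|\le1/\alpha$.

Now (ii) follows from Rellich's theorem and weak lower semicontinuity of the
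norm, applied to $\tilde f_t$. For (i), let $Q$ be a unit cube. The exponent
$p=2/(1-2\delta)=4d/(2d-1)$ is subcritical for the Sobolev embedding. Hence the
inequalities of H\"older, Jensen and Sobolev give
\[
\int_Q\tilde f^{2+4\delta}
\le\Big(\int_Q\tilde f^2\Big)^{2\delta}\|\tilde f\|_{L^p(Q)}^2
\le C'\,m(f)^{2\delta}\|\tilde f\|_{H^1(Q)}^2.
\]
Sum this over a tiling of $\R^d$ by unit cubes and use $f\le2^d\tilde f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{det}]
For large $t$, both terms on the left of \eqref{nearopt} are finite. Call a
sequence of test functions $f_t$ \emph{good} if $f_t$ vanishes outside $D_t$ and
$q_{\psi_t}(f_t)\ge\lambda_{D_t}(\psi_t)-o(1)$. For a good sequence, the
definition of $G_t$ and \eqref{nearopt} give
\begin{equation}\label{key}
\Big[\Ecal_t(f_t)-\int h_t(f_t^2)\Big]+\int_{D_t}G_t(\psi_t,f_t^2)
=\int_{D_t}c_t(\psi_t)-q_{\psi_t}(f_t)\le\chi+o(1).
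\end{equation}
Recall from Lemma~\ref{cost}(i) that $G_t\ge0$. We pass to subsequences without
changing notation.

\smallskip\noindent
\emph{Step 1: bounds for good sequences.} For large $t$, the square bracket in
\eqref{key} is at most $|\chi|+1=K-1$. By Lemma~\ref{growth}, the
Cauchy--Schwarz inequality and Lemma~\ref{sob}(i),
\[
1+\Ecal_t(f_t)\le A\int f_t^{2+2\delta}
\le A\Big(\int f_t^{2+4\delta}\Big)^{1/2}
\le AC^{1/2}m(f_t)^{\delta}\big(1+\Ecal_t(f_t)\big)^{1/2}.
\]
Thus $1\le1+\Ecal_t(f_t)\le A^2C\,m(f_t)^{2\delta}$. It follows that
$\Ecal_t(f_t)$ and $\int f_t^{2+4\delta}$ are bounded, and that $m(f_t)$ is
bounded away from zero.

\smallskip\noindent
\emph{Step 2: a good sequence that converges.} The ground states $w_t$ of
$\psi_t$ in $D_t$ form a good sequence. By Step 1, we may translate $\psi_t$,
$D_t$ and $w_t$ by a vector in $\alpha^{-1}\Z^d$ so that $\int_{Q_2}w_t^2$ is
bounded away from zero. In particular, $D_t$ now meets $Q_2$. By
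Lemma~\ref{sob}(ii), we may assume that $w_t\to w$ in $L^2_{\rm loc}$, where
$0<\|w\|_2\le1$. Choose $R_t\to\infty$ so slowly that
$\|w_t-w\|_{L^2(Q_{R_t+1})}\to0$, and put
\[
\varphi_t(x)=\Big(1-\frac{|\lfloor\alpha x\rfloor|}{\alpha R_t}\Big)_+,\qquad
f_t=\frac{\varphi_tw_t}{\|\varphi_tw_t\|_2}.
\]
Then $\varphi_tw_t\to w$ in $L^2(\R^d)$, so $f_t\to g:=w/\|w\|_2$ in
$L^2(\R^d)$. We may assume that the convergence also holds almost everywhere.
The values of $\varphi_t$ on neighbouring cells differ by at most
$1/(\alpha R_t)$. So \eqref{IMS} yields
\[
q_{\psi_t}(f_t)\ge\lambda_{D_t}(\psi_t)-\frac d{R_t^2\|\varphi_tw_t\|_2^2}
=\lambda_{D_t}(\psi_t)-o(1).
\]
Hence $(f_t)$ is good.

\smallskip\noindent
\emph{Step 3: the limit is Gaussian.} By Step 1, $(f_t)$ is bounded in
$L^{2+4\delta}$, so $f_t\to g$ in $L^{2+2\delta}$ by H\"older's inequality. The
functions $Af_t^{2+2\delta}-h_t(f_t^2)$ are nonnegative and converge almost
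everywhere to $Ag^{2+2\delta}-h(g^2)$. Fatou's lemma therefore gives
$\limsup\int h_t(f_t^2)\le\int h(g^2)$. Together with Lemmas~\ref{LSI}
and~\ref{sob}(ii), this shows that
\[
\chi\le\|\nabla g\|_2^2-\int h(g^2)
\le\liminf\Big[\Ecal_t(f_t)-\int h_t(f_t^2)\Big].
\]
In view of \eqref{key}, equality holds throughout and
$\int_{D_t}G_t(\psi_t,f_t^2)\to0$. By Lemma~\ref{LSI}, $g=\widehat g(\cdot-x_0)$
for some $x_0\in\R^d$. We may also assume that
$\one_{D_t}G_t(\psi_t,f_t^2)\to0$ almost everywhere.

\smallskip\noindent
\emph{Step 4: the potential is parabolic.} Fix $x$ outside the exceptional null
sets, and write $u_t=\psi_t(x)$, $y_t=f_t(x)^2$ and $y=g(x)^2>0$. Since
$y_t\to y$, eventually $x\in D_t$ and $u_t>-\infty$, and $G_t(u_t,y_t)\to0$. For
any $y'>0$, the inequality $G_t(u_t,y')\ge0$ can be written as
\[
u_t\,(y'-y_t)\le h_t(y')-h_t(y_t)+G_t(u_t,y_t).
\]
The right side tends to $h(y')-h(y)$. Letting $y'\downarrow y$ gives
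$\limsup u_t\le h'(y)$, and letting $y'\uparrow y$ gives
$\liminf u_t\ge h'(y)$. By \eqref{parabola}, this means that
$\psi_t(x)\to\widehat\psi(x-x_0)$.

Thus $\psi_t(x_0+\cdot)\to\widehat\psi$ almost everywhere. As $D_t$ meets $Q_2$,
the point $x_0$ is at bounded distance from $D_t$. Undoing the translations of
Step 2 turns $x_0$ into the required points $x_t$.
\end{proof}

\end{document}
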